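\documentclass[aps,prc,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Analysis of the $\frac{dE_T}{d\eta}/\frac{dN_{ch}}{d\eta}$ ratio for
arbitrary flow based on an exact transverse energy sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transverse energy per charged particle is derived analytically in the
single-freeze-out hadron gas model, for any transverse flow, any
boost-invariant freeze-out hypersurface and all decay cascades. Its leading
part obeys an exact sum rule in which the gas enters only through its energy
density and pressure. The remainder is a one-dimensional integral, and it is
bounded with optimal constants. The unknown flow can be eliminated by means
of the $\phi$ meson spectrum and the rapidity--pseudorapidity conversion
factors. For given inputs this fixes the ratio at RHIC within about $6\%$
for all flow profiles and all space-like hypersurfaces, and gives a lower
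limit at LHC. An ideal hydrodynamic stage after the chemical freeze-out
changes the sum rule only through shear.
\end{abstract}
\maketitle

In this paper, the statistical model is solved for the ratio
$R=\frac{dE_T}{d\eta}/\frac{dN_{ch}}{d\eta}$ without a choice of the
transverse flow profile and without a truncation of resonance decays. At
midrapidity the measured ratio is $0.7$--$0.9$ GeV from AGS to RHIC and
$1.1$--$1.25$ GeV at LHC \cite{Prorok2,ALICEet,CMS}. Its use as an
independent test of the freeze-out parameters was proposed by Prorok
\cite{Prorok1}, who evaluated it for a static gas of 40 species and omitted
the most complex cascades. Later calculations included a full hadron list
and a Hubble-like flow \cite{Prorok2}, or other parametrized expansions
\cite{Prorok3,Tiwari}. Decays on a given hypersurface can now be computed
quickly by iterating one-dimensional integrals \cite{Fast}. All these
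results are numerical, and each belongs to one assumed flow. The assumption
matters: at fixed AGS thermal parameters $R$ runs from $0.61$ to $1.07$ GeV
as the surface velocity goes from $0.4$ to $0.8$ \cite{Prorok2}. The
analytic relation $E_T=\frac{\pi}{4}E$ used by Cleymans {\it et al.}
\cite{Cleymans} holds for a static fireball only.

Four results are obtained here. The sum rule (\ref{sumrule}) extends the
static relation to every flow and hypersurface. Formulae (\ref{exactE}) and
(\ref{exactN}) give the numerator and the denominator of $R$ exactly, with
all cascades. In formula (\ref{main}) the flow is eliminated, so the test of
\cite{Prorok1} applies to all profiles at once. Finally, (\ref{balance})
describes the effect of a later thermal freeze-out. The weight $Q$ on which
these results rest is the transverse momentum in the ``decay scheme'' of
Salam and Wicke \cite{Salam}, where each hadron is replaced by an isotropic
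massless pair. That scheme and its insensitivity to decays are known from
$e^+e^-$ event shapes. The mean value property used below is also standard
\cite{Helgason}, and the separation of volume and surface terms follows
\cite{Fast,Guillen}.

The model is that with a single freeze-out \cite{Broniowski}. Primordial
hadrons of species $i$ are emitted according to the Cooper--Frye formula
\cite{Cooper},
\begin{equation}
E\frac{dN_i}{d^3p}=\int p^\mu d\sigma_\mu\, f_i(p\cdot u)\;,
\label{CF}
\end{equation}
where $u$ is the four-velocity of the gas and $f_i$ includes the factor
$(2s_i+1)/(2\pi)^3$. The temperature $T$ and the chemical potentials are
constant on the hypersurface. A broad resonance is treated as a continuous
family of species. Primordial hadrons are unpolarized and decay freely, with
arbitrary matrix elements. The source is invariant under longitudinal
boosts, and all integrals over $d\sigma$ refer to one unit of space-time
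rapidity. This slice is assumed to have a finite size and a bounded
four-velocity. Azimuthal symmetry is not assumed. The identities below hold
also if the hypersurface has time-like parts. For the inequalities, the
final spectra have to be non-negative.

For a one-particle quantity $W$, let
\begin{equation}
[W]_j=\int d^2p_T\,W\,\frac{dN_j}{d^2p_T\,dy}\;,\qquad [W]=\sum_j[W]_j\;,
\end{equation}
where $j$ runs over all final species. If $W$ does not depend on the
rapidity $y$, boost invariance implies that $[W]$ is the mean sum of $W$
over all descendants of the hadrons emitted from the unit slice. In
particular $[1]_j=n_jV$, where $V=\int u\cdot d\sigma$ and the density $n_j$
includes the decay products.

A calorimeter records $(E-c_j)\sin\theta$ for each particle. Here $c_j=m_N$
for baryons, $c_j=-m_N$ for antibaryons ($0$ in the convention of
\cite{Prorok1}) and $c_j=0$ otherwise. Since $\sin\theta=p_T/p=1/\cosh\eta$
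and $dy/d\eta=p/E$, the measured densities are
\begin{equation}
\frac{dN_j}{d\eta}=[v_\eta]_j\;,\qquad
\frac{dE_T}{d\eta}=[p_T]-\frac{1}{\cosh\eta}\sum_jc_j\frac{dN_j}{d\eta}\;,
\qquad
v_\eta=\frac{U\cosh\eta}{\sqrt{1+U^2\cosh^2\eta}}\;,
\label{obs}
\end{equation}
with $U=p_T/m$. Midrapidity means $\eta=0$ at a collider. A fixed-target
experiment corresponds to a nonzero $\eta$.

Thermal emission and decays are both averages over spheres in the space of
four-velocities. A four-velocity, of a particle or of the gas, will be
written as
\begin{equation}
u=(\cosh\rho\cosh y,\ \sinh\rho\cos\alpha,\ \sinh\rho\sin\alpha,\
\cosh\rho\sinh y)\;,
\end{equation}
so that $\sinh\rho=U$ for a particle. The unit vectors along
$\partial_\rho u$, $\partial_\alpha u$ and $\partial_yu$ are denoted by
$e_1$, $e_2$ and $e_3$. The metric of this space is
$d\rho^2+\sinh^2\!\rho\,d\alpha^2+\cosh^2\!\rho\,dy^2$, and its Laplacian
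acts on functions of $\rho$ as
$\Delta=\partial_\rho^2+2\coth2\rho\,\partial_\rho$. By Legendre's equation,
the functions
\begin{equation}
\psi_k(\rho)=P_{(ik-1)/2}(\cosh2\rho)
=\frac2\pi\int_0^\rho\frac{\cos kt\;dt}{\sqrt{\sinh^2\rho-\sinh^2t}}
\label{psi}
\end{equation}
satisfy $\Delta\psi_k=-(1+k^2)\psi_k$. They are smooth functions of the
four-velocity. The second form is Mehler's integral \cite{Lebedev}, valid
for complex $k$. It shows that $|\psi_k|\le\psi_{k=i}=1$ for real $k$.

Consider a particle which moves with rapidity $r$ in the direction $n$, as
seen in the rest frame of $u$. Its four-velocity is
$\hat p=u\cosh r+n\sinh r$. The averages over $n$ are
\begin{equation}
\langle\psi_k(\hat p)\rangle_n=S_k(r)\,\psi_k(\rho)\;,\qquad
\langle n^\mu\psi_k(\hat p)\rangle_n=C_k(r)\,\psi_k'(\rho)\,e_1^\mu\;,
\label{mean}
\end{equation}
where $\rho$ and $e_1$ belong to $u$, and
\begin{equation}
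S_k(r)=\frac{\sin kr}{k\sinh r}\;,\qquad C_k(r)=-\frac{S_k'(r)}{1+k^2}\;.
\end{equation}
To prove this, one expands $\psi_k$ in spherical harmonics around $u$. The
$l$th coefficient $Z(r)$ is regular at $r=0$ and obeys
\begin{equation}
Z''+2\coth r\,Z'-\frac{l(l+1)}{\sinh^2r}\,Z=-(1+k^2)Z\;,
\end{equation}
which determines it up to a factor. The function $S_k$ solves this equation
for $l=0$, and differentiation shows that $S_k'$ solves it for $l=1$. The
factors follow from the first-order Taylor expansion of $\psi_k$ at $u$,
because $S_k\to1$ and $C_k\simeq r/3$ for $r\to0$.

The value $k=-2i$ is special, since then $S_k=\cosh r$ and
$C_k=\frac13\sinh r$. Let
\begin{equation}
q(\rho)=\frac\pi4P_{1/2}(\cosh2\rho)\;,\qquad Q=m\,q(\rho)\;.
\end{equation}
Laplace's integral for $P_{1/2}$ gives the explicit form
\begin{equation}
Q=\frac{m_T+p_T}{2}\,g(x)\;,\qquad
g(x)=\int_0^{\pi/2}\!\sqrt{\cos^2\chi+x^2\sin^2\chi}\;d\chi\;,\qquad
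x=e^{-2\rho}=\frac{m_T-p_T}{m_T+p_T}\;.
\label{Q}
\end{equation}
This extends continuously to massless particles, for which $Q=p_T$.

Now let a primordial hadron of mass $M$ and transverse rapidity $\rho$
decay, and regard its whole cascade as one process. The parent is
unpolarized, so in its rest frame a final particle of a given energy
$E^*=m\cosh r$ is emitted isotropically. This remains true if intermediate
resonances are polarized. By (\ref{mean}), the mean $Q$ of this particle is
$E^*q(\rho)$, and photons are included by continuity. The energies $E^*$ add
up to $M$. Hence the mean total $Q$ of the products equals $Mq(\rho)$, the
$Q$ of the parent, and $[Q]$ may be calculated before the decays.

For this calculation one writes $p^\mu=E^*u^\mu+p^*n^\mu$ in (\ref{CF}),
where the stars now refer to the rest frame of the gas. Both averages
(\ref{mean}) are needed, and they give the current of $Q$,
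\begin{equation}
{\cal Q}^\mu=\sum_i\int\frac{d^3p}{E}\,p^\mu Q\,f_i
=\sum_i\int d^3p^*f_i\left(E^*q\,u^\mu+\frac{p^{*2}}{3E^*}\,q'e_1^\mu\right)
=\epsilon\,q\,u^\mu+P\,q'e_1^\mu\;.
\label{current}
\end{equation}
Here $\epsilon$ and $P$ are the energy density and the pressure at the
freeze-out. Thus the sum rule reads
\begin{equation}
[Q]=\epsilon A+PB\;,\qquad
A=\int q(\rho)\,u\cdot d\sigma\;,\qquad
B=\int q'(\rho)\,e_1\cdot d\sigma\;.
\label{sumrule}
\end{equation}
It contains no branching ratios and no decay kinematics. The hadron list
enters only through the equation of state. Only the isotropy of $f_i$ has
been used, so chemical non-equilibrium is allowed, and a bulk viscous
correction of any shape merely adds the bulk pressure to $P$. Without boost
invariance the same formula holds for the totals over all rapidities. If
$d\sigma_\mu\propto u_\mu$, as in \cite{Prorok1,Prorok2}, then $B=0$. If
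also $\rho=0$, the static value $\frac\pi4\epsilon V$ is recovered.

To pass from $[Q]$ to the observables (\ref{obs}), two expansions in
$\psi_k$ with real $k$ are necessary:
\begin{equation}
\sinh\rho=q(\rho)-\int_0^\infty\frac{\psi_k(\rho)\,dk}{k^2+4}\;,\qquad
v_\eta=1-\int_0^\infty\omega_\eta(k)\,\psi_k(\rho)\,dk\;.
\label{expand}
\end{equation}
The first follows from (\ref{psi}) and
$\int_0^\infty\cos kt\,dk/(k^2+4)=\frac\pi4(\cosh2t-\sinh2t)$, $t\ge0$. The
$t$ integral of the $\cosh2t$ term is $q(\rho)$, and that of the $\sinh2t$
term is $\sinh\rho$. In the second expansion the weight is the universal
function
\begin{equation}
\omega_\eta(k)=\frac2\pi\int_0^\infty G(t)\cos kt\,dt\;,\qquad
G(t)=\cosh t\int_0^{\pi/2}\!d\chi\,\sin\chi\,
\frac{d}{dU}\big(U-Uv_\eta\big)\Big|_{U=\sinh t\,\sin\chi}\;.
\end{equation}
Indeed, Abel's inversion formula in the variable $\sinh t$ shows that $G$
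solves
\begin{equation}
1-v_\eta=\frac2\pi\int_0^\rho\frac{G(t)\,dt}{\sqrt{\sinh^2\rho-\sinh^2t}}\;.
\end{equation}
At large $U$, $1-v_\eta$ is a power series in $U^{-2}$ with no constant
term. Therefore $G$, $G'$ and $G''$, which are smooth for $t\ge0$, fall as
$O(te^{-t})$. Two integrations by parts give $\omega_\eta=O(k^{-2})$, and
Fourier inversion together with (\ref{psi}) proves the expansion. Both
integrals in (\ref{expand}) converge absolutely and uniformly in $\rho$, so
they may be interchanged with the sum over particles.

It remains to find $[\psi_k]_j$ for the massive final species. According to
(\ref{mean}), the cascade of a hadron $i$ multiplies $\psi_k$ by a number
$D_{ji}(k)$. This is the mean sum of $S_k(r)$ over its final products of
species $j$, with $r$ measured in the rest frame of $i$. For a stable
hadron, $D_{ji}=\delta_{ji}$. Under the usual assumption that each
successive decay is isotropic, repeated use of (\ref{mean}) gives
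\begin{equation}
D_{ji}(k)=\sum_{{\rm chains}\ i\to j}\ \prod_{\rm steps}
b\,\Big\langle\frac{\sin kr}{k\sinh r}\Big\rangle\;.
\label{chain}
\end{equation}
Here $b$ is the branching ratio of a step and $r$ is the rapidity of the
followed daughter in the rest frame of its immediate parent. For a two-body
decay $r$ is fixed, and otherwise it is averaged over the daughter's
spectrum. The nested integrals which forced the truncations in
\cite{Prorok1,Prorok2} have become a product. The step which led to
(\ref{current}) now yields
\begin{equation}
\Psi_j(k)\equiv[\psi_k]_j=\sum_iD_{ji}(k)\left(X_i(k)\int\psi_k\,u\cdot d\sigma
+Y_i(k)\int\psi_k'\,e_1\cdot d\sigma\right),
\label{Psi}
\end{equation}
with $X_i=\int d^3p^*f_iS_k(r)$, $Y_i=\int d^3p^*f_iC_k(r)\tanh r$ and
$p^*=m_i\sinh r$. For equilibrium distributions with $\mu_i<m_i$ these
integrals are
\begin{equation}
\begin{pmatrix}X_i\\Y_i\end{pmatrix}
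=\frac{(2s_i+1)m_i^3}{2\pi^2}\sum_{l=1}^\infty(\pm1)^{l+1}e^{l\mu_i/T}
\begin{pmatrix}-\frac{d}{dz}\big(K_{ik}(z)/z\big)\\[2pt]
K_{ik}(z)/z^2\end{pmatrix}_{z=lm_i/T},
\end{equation}
where the upper sign is for bosons and $K_{ik}$ is the modified Bessel
function of imaginary order. Both rows follow by an integration by parts
from $K_{ik}(z)=\int_0^\infty e^{-z\cosh r}\cos kr\,dr$ and
$(C_k\sinh^2r)'=S_k\sinh^2r$. From (\ref{obs}), (\ref{sumrule}) and
(\ref{expand}) one finally obtains
\begin{align}
\frac{dE_T}{d\eta}&=\epsilon A+PB
-\sum_jm_j\int_0^\infty\frac{\Psi_j(k)\,dk}{k^2+4}
-\frac1{\cosh\eta}\sum_jc_j\frac{dN_j}{d\eta}\;,
\label{exactE}\\
\frac{dN_j}{d\eta}&=n_jV-\int_0^\infty\omega_\eta(k)\,\Psi_j(k)\,dk\;.
\label{exactN}
\end{align}
The quotient of (\ref{exactE}) and the sum of (\ref{exactN}) over charged
species is the exact value of $R$ in the model. In each term of (\ref{Psi})
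the decays, the thermal parameters and the expansion stand in separate
factors. Photons need no calculation, since their whole contribution is in
$\epsilon A+PB$.

Since the flow is not known in practice, it is desirable to remove it from
the prediction. First the integral in (\ref{exactE}), which equals
$[Q]-[p_T]$, will be bounded. Formula (\ref{Q}) can be rewritten as
\begin{equation}
Q=p_T+\left(\frac12+\frac{g(x)-1}{2x}\right)(m_T-p_T)\;.
\end{equation}
The function $g$ is convex, with $g(0)=1$, $g'(0)=0$ and $g(1)=\pi/2$. So
the coefficient of $m_T-p_T$ increases with $x$, from $1/2$ for fast
particles to $\pi/4$ at $p_T=0$. Summation over particles gives
\begin{equation}
\epsilon A+PB=(1-\kappa)\,[p_T]+\kappa\,[m_T]\;,\qquad
\frac12\le\kappa\le\frac\pi4\;,
\label{kappa}
\end{equation}
and neither constant can be improved. Apart from the $c_j$ terms, $[p_T]$ is
$dE_T/d\eta$ and $[m_T]$ is $dE_T/dy$ at $y=0$. The equation of state
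therefore fixes a weighted mean of the two customary transverse energies.

Some properties of $q$ will be needed. From $q=g(x)/(2\sqrt x)$ one finds
$q'=q-\sqrt x\,g'(x)$ and $q''=q+2x^{3/2}g''(x)$, while $\Delta q=3q$ means
$(q'\sinh2\rho)'=3q\sinh2\rho$. Consequently
\begin{equation}
0\le q'\le q\le q''\;,
\label{qineq}
\end{equation}
and $q'/q\to1$ for $\rho\to\infty$. Also
$d^2q/dU^2=(q''-q'\tanh\rho)/\cosh^2\rho\ge0$, so $Q$ is a convex function
of $p_T$.

Next, note that (\ref{current}) holds for every primordial species
separately. Take one whose feeding from decays can be neglected, here the
$\phi$ meson. Its measured spectrum determines the flow factor
\begin{equation}
F\equiv\frac{\langle Q\rangle_\phi}{\bar E_\phi}=\frac{A+w_\phi B}{V}\;,
\qquad \bar E_\phi=\frac{\epsilon_\phi}{n_\phi}\;,\qquad
w_\phi=\frac{P_\phi}{\epsilon_\phi}\;.
\end{equation}
In the Boltzmann limit, which is sufficient at this mass,
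$\bar E_\phi=3T+m_\phi K_1(m_\phi/T)/K_2(m_\phi/T)$ and
$w_\phi=T/\bar E_\phi$. With $w=P/\epsilon$, the sum rule becomes
\begin{equation}
[Q]=\epsilon VF\zeta\;,\qquad \zeta=\frac{A+wB}{A+w_\phi B}\;.
\label{zeta}
\end{equation}
For $d\sigma_\mu\propto u_\mu$ one has $\zeta=1$, whatever the profile. On a
general space-like hypersurface $d\sigma_\mu$ is time-like, so
$|e_1\cdot d\sigma|\le u\cdot d\sigma$. Then (\ref{qineq}) implies
$|B|\le A$. Since $\zeta$ is monotonic in $B/A$, it follows for $w\ge w_\phi$
that
\begin{equation}
\frac{1-w}{1-w_\phi}\le\zeta\le\frac{1+w}{1+w_\phi}\;,
\label{zetabound}
\end{equation}
and the limits are interchanged for $w<w_\phi$. They are approached by a fast
flow through an almost light-like hypersurface. The interval is narrow
because $w\approx0.16$ is close to $w_\phi\approx0.13$. If the factor
$\tilde F$ of a second unfed species with $\tilde w\ne w_\phi$ is known, no
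bound is needed. Linearity in $A$ and $B$ then gives, for any hypersurface,
$F\zeta=\{(w-\tilde w)F-(w-w_\phi)\tilde F\}/(w_\phi-\tilde w)$.

Let $J_E=\frac{dE_T}{dy}/\frac{dE_T}{d\eta}$ and
$J_N=\frac{dN_{ch}}{dy}/\frac{dN_{ch}}{d\eta}$ be the usual conversion
factors at $y=\eta=0$, and take $c_j=\pm m_N$ for baryons and antibaryons.
If $n_B$ is the net baryon density and $v_B$ the mean transverse velocity of
net baryons, then
\begin{equation}
[p_T]=\frac{dE_T}{d\eta}+m_Nn_BVv_B\;,\qquad
[m_T]=J_E\frac{dE_T}{d\eta}+m_Nn_BV\;,\qquad
\frac{dN_{ch}}{d\eta}=\frac{n_{ch}V}{J_N}\;.
\end{equation}
When these are put into (\ref{kappa}) and (\ref{zeta}), the volume cancels
and
\begin{equation}
R=\frac{J_N}{1+\kappa(J_E-1)}\;
\frac{\epsilon F\zeta-\vartheta\,m_Nn_B}{n_{ch}}\;,\qquad
\vartheta=\kappa+(1-\kappa)v_B\;.
\label{main}
\end{equation}
For a non-negative net baryon spectrum, $\frac12\le\vartheta\le1$. The
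densities in (\ref{main}) follow from the fit to particle yields, and $F$,
$J_E$ and $J_N$ are measurable. All remaining dependence on the flow, the
hypersurface and the decay kinematics is confined to the bounded numbers
$\kappa$, $\zeta$ and $\vartheta$.

The limits which follow from (\ref{main}) for central collisions are listed
in TABLE~\ref{Table1}. They are obtained by inserting published numbers into
the closed formulae. The integrals (\ref{exactE}) and (\ref{exactN}) have not
been evaluated with a particle table. No values are given for AGS and SPS,
where boost invariance is a poorer approximation.

For RHIC at $\sqrt{s_{NN}}=200$ GeV, the static midrapidity value $0.89$ GeV
of \cite{Prorok2} is equal to $(\epsilon-m_Nn_B)/n_{ch}$, with weak decay
products counted in $n_{ch}$. At almost the same temperature and $\mu_B=41$
MeV one has $\epsilon=0.5$ GeV/fm$^3$, $P=0.08$ GeV/fm$^3$ and $n_B=0.02$
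fm$^{-3}$ \cite{Michalec}. After scaling $n_B$ linearly to $\mu_B=28.5$ MeV,
this gives $\epsilon/n_{ch}=0.914$ GeV, $m_Nn_B/n_{ch}=0.024$ GeV and
$w=0.16$. The factor $J_N=1.20$ is the one applied to measured yields in
\cite{Prorok2}, and $J_E=1.18$ is the estimate of \cite{STARet}. The $\phi$
spectrum is exponential in $m_T$, with the slope $T_\phi=363$ MeV
\cite{STARphi}. For such a spectrum, (\ref{psi}) and the identity
$K_1^2(z/2)=2\int_0^\infty K_0(z\cosh t)\cosh2t\,dt$ give
$\int_1^\infty e^{-z\gamma}q\,d\gamma=\frac14K_1^2(z/2)$, where
$\gamma=\cosh\rho$. Differentiation with respect to $z$ leads to
\begin{equation}
\langle Q\rangle_\phi=m_\phi\,\frac{z^2e^z}{8(1+z)}\,K_1(z/2)\,
\big\{K_0(z/2)+K_2(z/2)\big\}\;,\qquad z=\frac{m_\phi}{T_\phi}\;.
\end{equation}
Hence $\langle Q\rangle_\phi=1.31$ GeV. Since also $\bar E_\phi=1.31$ GeV,
one has $F=1.00$ and $0.961\le\zeta\le1.030$.

For LHC at $\sqrt{s_{NN}}=2.76$ TeV, the ideal gas at $T=156$ MeV has the
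entropy $6.9$ per primordial hadron and $1.115$ primordial hadrons per
charged particle \cite{Hanus}. With $\epsilon=Ts-P$ and $P\simeq nT$, this
means $\epsilon/n_{ch}=1.026$ GeV and $w=0.169$. The conversion factors are
$J_N=1.162$ \cite{Hanus} and $J_E=1.12$ \cite{ALICEet}. For the $\phi$ meson
only $\langle p_T\rangle=1.31$ GeV \cite{ALICEphi} is used. Convexity of $Q$
gives $\langle Q\rangle_\phi\ge Q(\langle p_T\rangle)=1.516$ GeV for any
shape of the spectrum. With $\bar E_\phi=1.292$ GeV one finds $F\ge1.173$
and $\zeta\ge0.945$, so lower limits on $R$ result.

\begin{table}[h]
\caption{Limits on $R$ from the formula (\ref{main}), valid for all flow
profiles, at the central values of the inputs. The second RHIC data value
has the sum of identified yields in the denominator. The ALICE value is the
quotient of $1737\pm97$ GeV and $1601\pm60$.}
\label{Table1}
\begin{tabular}{|c|c|c|c|}\hline
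 & \multicolumn{2}{c|}{$R$ [GeV], model} & $R$ [GeV]\\ \cline{2-3}
 & $d\sigma_\mu\propto u_\mu$ & any space-like hypersurface & data\\ \hline
RHIC, $T=165.6$ MeV & $0.93$--$0.99$ & $0.90$--$1.02$ &
 $0.87\pm0.06$ \cite{PHENIX}\\
$\mu_B=28.5$ MeV & & & $1.03\pm0.08$ \cite{Prorok2}\\ \hline
LHC, $T=156$ MeV & $\ge1.28$ & $\ge1.21$ & $1.25\pm0.08$ \cite{CMS}\\
$\mu_B=0$ & & & $1.08\pm0.07$ \cite{ALICEet,ALICEn}\\ \hline
\end{tabular}
\end{table}

The method can be checked against the numerical calculation of
\cite{Prorok2}. There $B=0$, and $\sinh^2\rho$ is uniformly distributed up
to $U_m^2=(7.15/7.86)^2$. This gives
$F=\frac\pi4\,{}_2F_1(-\frac12,\frac32;2;-U_m^2)=0.998$. With $J_N=1.24$,
the value found in that model at $130$ GeV, and with $J_E$ as above,
(\ref{main}) yields $0.96$--$1.02$ GeV. The explicit integration of the
cascades gave $0.99$ GeV.

At RHIC the allowed interval lies between the two experimental values. The
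excess over the direct measurement noticed in \cite{Prorok2} is therefore
not peculiar to the Hubble profile. At LHC the lower limit agrees with the
CMS value and exceeds the ALICE value. The uncertainties of the inputs are
not included in the table. They amount to roughly $6$--$8\%$, with a large
part coming from the $\phi$ spectrum. The difference from ALICE is thus only
slightly more than one standard deviation, and the model is not excluded.
But if it persisted with more precise inputs, no choice of the flow or of a
space-like hypersurface could remove it.

One may also ask what changes if the thermal freeze-out takes place after
the chemical one. This question was left open in \cite{Prorok2}, and in
\cite{Cleymans} it was suggested that cooling and flow largely compensate
each other. Suppose that the matter is a smooth ideal fluid, with any
equation of state, in a region bounded by the two hypersurfaces. Its
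conserved energy-momentum tensor is
$T^{\mu\nu}=\epsilon u^\mu u^\nu+P\sum_ae_a^\mu e_a^\nu$. The current
(\ref{current}) equals $T^{\mu\nu}\xi_\nu$ with $\xi=qu-q'e_1$. From
\begin{align}
du&=e_1\,d\rho+e_2\sinh\rho\,d\alpha+e_3\cosh\rho\,dy\;,\nonumber\\
de_1&=u\,d\rho+e_2\cosh\rho\,d\alpha+e_3\sinh\rho\,dy
\end{align}
and $e_a\cdot e_a=-1$ one gets $d\xi=\sum_ah_a\,e_a\,(e_a\cdot du)$, where
\begin{equation}
h_1=q''-q\;,\qquad h_2=q'\coth\rho-q\;,\qquad h_3=q'\tanh\rho-q\;.
\end{equation}
The equation $\Delta q=3q$ states that $h_1+h_2+h_3=0$. Let
$\theta_a=-e_a^\mu e_a^\nu\partial_\mu u_\nu$ be the expansion rate along
$e_a$. Then
\begin{equation}
\partial_\mu{\cal Q}^\mu=T^{\mu\nu}\partial_\mu\xi_\nu
=P\sum_ah_a\theta_a
=P\,\big\{h_1(\theta_1-\theta_3)+h_2(\theta_2-\theta_3)\big\}\;.
\label{balance}
\end{equation}
Only differences of the rates appear. For a shear-free expansion the
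compensation in $[Q]$ is exact, however strong the cooling.

The coefficients in (\ref{balance}) are bounded. With
$L=\cosh2\rho+\sinh2\rho\cos\beta$, the relation $h_1=2x^{3/2}g''(x)$ reads
$h_1=\frac14\int_0^\pi L^{-3/2}\sin^2\beta\,d\beta$. The aberration
substitution $\sin\beta'=\sin\beta/L$, $d\beta'=d\beta/L$ gives
$\int_0^\pi L^{-3}\sin^2\beta\,d\beta=\pi/2$. So $0\le h_1\le\pi/8$ by the
Schwarz inequality. Since $(h_2\sinh\rho)'=h_1\cosh\rho$, the same bounds
hold for $h_2$, and then $-\pi/4\le h_3\le0$. It follows that $[Q]$ cannot
grow as long as the longitudinal rate $\theta_3$ is the largest. If all
three rates are non-negative, Gauss' theorem and
$\partial_\mu(\epsilon u^\mu)=-P\sum_a\theta_a$ give
\begin{equation}
-\frac\pi4\,{\cal W}\le[Q]_{th}-[Q]_{ch}\le\frac\pi8\,{\cal W}\;,\qquad
{\cal W}=(\epsilon V)_{ch}-(\epsilon V)_{th}\;,
\end{equation}
where the subscripts here denote the chemical and the thermal freeze-out.

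To conclude, the transverse energy per charged particle has been obtained
exactly in the boost-invariant statistical model, for arbitrary transverse
flow, hypersurface and decay cascades. A weighted mean of $dE_T/d\eta$ and
$dE_T/dy$ is fixed by the energy density, the pressure and two integrals
over the hypersurface, up to the baryon mass term. Its weight lies between
$1/2$ and $\pi/4$. One spectrum of an unfed hadron replaces the two
integrals within a few percent on any space-like hypersurface, and two such
spectra replace them exactly. In this way the comparison of the freeze-out
parameters with calorimetric data no longer requires a model of the
transverse expansion. The present RHIC and LHC data are compatible with the
resulting limits within the uncertainties of the inputs.

\begin{thebibliography}{99}
\bibitem{Prorok2} D.~Prorok, Eur. Phys. J. A {\bf 24}, 93 (2005),
hep-ph/0404209.
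\bibitem{ALICEet} ALICE Collaboration, Phys. Rev. C {\bf 94}, 034903 (2016),
arXiv:1603.04775.
\bibitem{CMS} CMS Collaboration, Phys. Rev. Lett. {\bf 109}, 152303 (2012).
\bibitem{Prorok1} D.~Prorok, Acta Phys. Polon. B {\bf 34}, 4219 (2003),
hep-ph/0212103.
\bibitem{Prorok3} D.~Prorok, Phys. Rev. C {\bf 75}, 014903 (2007).
\bibitem{Tiwari} S.~K.~Tiwari and R.~Sahoo, arXiv:1701.03323.
\bibitem{Fast} A.~Mazeliauskas, S.~Floerchinger, E.~Grossi and D.~Teaney,
Eur. Phys. J. C {\bf 79}, 284 (2019), arXiv:1809.11049.
\bibitem{Cleymans} J.~Cleymans, R.~Sahoo, D.~P.~Mahapatra, D.~K.~Srivastava
and S.~Wheaton, Phys. Lett. B {\bf 660}, 172 (2008), arXiv:0708.0914.
\bibitem{Salam} G.~P.~Salam and D.~Wicke, JHEP {\bf 05}, 061 (2001),
hep-ph/0102343.
\bibitem{Helgason} S.~Helgason, {\it Groups and Geometric Analysis}
(Academic Press, 1984).
\bibitem{Guillen} A.~Guillen and J.-Y.~Ollitrault, arXiv:2012.07898.
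\bibitem{Broniowski} W.~Broniowski and W.~Florkowski, Phys. Rev. Lett.
{\bf 87}, 272302 (2001).
\bibitem{Cooper} F.~Cooper and G.~Frye, Phys. Rev. D {\bf 10}, 186 (1974).
\bibitem{Lebedev} N.~N.~Lebedev, {\it Special Functions and Their
Applications} (Dover, 1972), Chap.~7.
\bibitem{Michalec} M.~Michalec, Ph.D. thesis, nucl-th/0112044.
\bibitem{STARet} STAR Collaboration, Phys. Rev. C {\bf 70}, 054907 (2004),
nucl-ex/0407003.
\bibitem{STARphi} STAR Collaboration, Phys. Lett. B {\bf 612}, 181 (2005),
nucl-ex/0406003.
\bibitem{Hanus} P.~Hanus, K.~Reygers and A.~Mazeliauskas, Phys. Rev. C
{\bf 100}, 064903 (2019), arXiv:1908.02792.
\bibitem{ALICEphi} ALICE Collaboration, Phys. Rev. C {\bf 91}, 024609
(2015), arXiv:1404.0495.
\bibitem{PHENIX} A.~Bazilevsky (PHENIX Collaboration), Nucl. Phys. A
{\bf 715}, 486 (2003), as quoted in \cite{Prorok2}.
\bibitem{ALICEn} ALICE Collaboration, Phys. Rev. Lett. {\bf 106}, 032301
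(2011).
\end{thebibliography}

\end{document}
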